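\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The Daugavet property up to isomorphism]{The Daugavet property up to isomorphism in Banach lattices and symmetric operator spaces}
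\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which real or complex Banach function spaces, separable Banach lattices, and symmetric operator spaces over an atomless semi-finite von Neumann algebra with separable predual are isomorphic to a space with the Daugavet property. The answer for lattices rests on a dichotomy: a Banach lattice with a Daugavet subspace contains $C[0,1]$, or a non-representable operator on $L_1$ factors through it. For function spaces with the Fatou property, the Radon--Nikod\'ym property is the only obstruction. We also construct a uniformly monotone function space with the Daugavet property which contains no copy of $L_1$.
\end{abstract}
\maketitle

\section{Introduction}

We call a non-zero Banach space $X$ a \emph{Daugavet space}, or say that it has the \emph{Daugavet property}, if
\[
\|I+T\|=1+\|T\|
\]
for all rank-one operators $T$ on $X$. The model examples are $C[0,1]$ \cite{D63}, $L_1=L_1(0,1)$ and $L_\infty=L_\infty(0,1)$. Their noncommutative relatives are the atomless von Neumann algebras and their preduals \cite{O02}. Although the property is isometric, it restricts the isomorphic type of a space. A Daugavet space fails the Radon--Nikod\'ym property \cite{W92}, contains $\ell_1$, and embeds into no space with an unconditional basis \cite{KSSW00}.

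For function spaces, the guiding idea has been that the property can come only from $L_1$ or from $L_\infty$. For symmetric spaces on $(0,1)$ this is a conjecture recorded in \cite[Section 4.4]{KMZW25}. It was proved for real spaces with a Fatou norm in \cite{KMMW13,AKM15}, following \cite{AKM12}. Huang, Nessipbayev, Sukochev and Xu \cite{HNSX} recently treated the symmetric operator spaces $E(\cM,\tau)$. Among other things, they showed that if $E(\cM,\tau)$ has the Daugavet property, $E$ is a KB-space and $\cM$ is $\sigma$-finite, then $L_1\subseteq E$. They also obtained $E=L_\infty$ for finite traces under hypotheses on the K\"othe dual.

All these theorems concern a norm which is itself symmetric. Other norms behave differently: Dantas, Kaasik and Perreau \cite{DKP26} found a strictly convex and smooth lattice norm on $L_1$ with the Daugavet property. This leads to the following question.

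\begin{question}\label{Q}
Which Banach lattices, and which symmetric operator spaces, are isomorphic to a Daugavet space? Does the alternative between $L_1$ and $L_\infty$ survive without symmetry?
\end{question}

Some facts about general Banach spaces are known. A separable space containing $C[0,1]$ has an equivalent Daugavet norm \cite[Corollary 8.4.12]{KMZW25}, and Hamad \cite{Ham26} showed that separability cannot be dropped. The preprint \cite{Sel26} characterizes the separable spaces with such a norm by the presence of a bounded convex set with a selection property. It also shows that a separable space with a Daugavet subspace has such a norm. Here we answer Question~\ref{Q} in terms of classical invariants. Our results are isomorphic, and we do not address the isometric form of the conjecture. Scalars are real or complex unless stated otherwise.

\subsection*{Banach lattices}

By a \emph{Banach function space} we mean an order ideal of measurable functions on a separable $\sigma$-finite measure space, equipped with a complete lattice norm. It need not be separable, symmetric, or have a Fatou norm. An operator $R$ on $L_1$ is \emph{representable} if $Rv=\int v(t)k(t)\,dt$ for a bounded strongly measurable function $k$.

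\begin{theorem}\label{main}
Let $X$ be a Banach function space or a separable Banach lattice. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $X$ is isomorphic to a Daugavet space.
\item Some subspace of $X$ is isomorphic to a Daugavet space.
\item $X$ contains a copy of $C[0,1]$, or there are operators $T\colon L_1\to X$ and $S\colon X\to L_1$ such that $ST$ is not representable.
\end{enumerate}
The implication {\rm(ii)}$\Rightarrow${\rm(iii)} holds for every Banach lattice.
\end{theorem}

The central implication is (ii)$\Rightarrow$(iii), in which the Daugavet norm is allowed to be unrelated to the order. The converse needs renormings of non-separable spaces. We show that every Banach space of density at most continuum which contains $\ell_\infty$ has an equivalent Daugavet norm (Theorem~\ref{linfty}).

The Radon--Nikod\'ym property is the obstruction used in \cite{AKM12,HNSX}. In large classes of spaces there is no other.

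\begin{corollary}\label{RNP}
Let $X$ be a Banach function space with the Fatou property, or a separable closed subspace of a weakly sequentially complete Banach lattice (for instance, of $L_1$). Then $X$ is isomorphic to a Daugavet space if and only if it fails the Radon--Nikod\'ym property.
\end{corollary}

\subsection*{Symmetric operator spaces}

In the symmetric case the criterion can be read off from $E$.

\begin{theorem}\label{mainnc}
Let $(\cM,\tau)$ be an atomless semi-finite von Neumann algebra with separable predual, and let $E\ne\{0\}$ be a symmetric function space on $(0,\tau(\one))$. Let $\cE$ be $E(\cM,\tau)$ or its self-adjoint part. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\cE$ is isomorphic to a Daugavet space.
\item Some subspace of $\cE$ is isomorphic to a Daugavet space.
\item $\cE$ contains a copy of $L_1$.
\item $E$ is not order continuous, or $L_1(0,\tau(\one))\subseteq E$.
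\end{enumerate}
If $E$ has the Fatou property, these conditions hold exactly when $\cE$ fails the Radon--Nikod\'ym property. The implication {\rm(ii)}$\Rightarrow${\rm(iv)} holds without separability of the predual.
\end{theorem}

This contains \cite[Theorem 1.2(i)--(iv)]{HNSX}. The assumptions made there on $E$ and on the size of $\cM$ are replaced by order continuity, and the conclusion holds for every equivalent norm on every subspace. For a finite trace, condition (iv) says that $E$ is non-separable or equals $L_1$. Thus weak $L_p$ for $1<p<\infty$ and $\exp L$ have equivalent Daugavet norms, whereas their separable parts contain no Daugavet space.

\subsection*{A Daugavet lattice without $L_1$}

Condition (iii) of Theorem~\ref{main} holds whenever $X$ contains $C[0,1]$ or a complemented copy of $L_1$. In view of Theorem~\ref{mainnc}, one might expect that every Daugavet lattice at least contains $L_1$. This is false, so the factorization in (iii) cannot be replaced by an embedding.

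\begin{theorem}\label{example}
There is a separable Banach function space on a probability space which has the Daugavet property for its lattice norm, is $2$-concave with constant one, and contains no copy of $L_1$ or of $c_0$.
\end{theorem}

Such a space is uniformly monotone, a condition which forces a real symmetric Daugavet space to be $L_1$ \cite{AKM15,HNSX}. Daugavet spaces without copies of $L_1$ appear in \cite{KSSW00,KW04}; the point here is the lattice structure. The idea of excluding $L_1$ from a lattice by the regularizing effect of convolution is due to Talagrand \cite{T89}. We use the Gaussian form of his convolution conjecture, proved by Eldan and Lee \cite{EL18} and sharpened by Lehec \cite{Leh16}.

Sections \ref{s3} and \ref{s4} contain the two halves of Theorem~\ref{main}. Theorems \ref{mainnc} and \ref{example} are proved in Sections \ref{s5} and \ref{s6}. The appendix proves a renorming criterion used in Section~\ref{s4}.

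\section{Preliminaries}

We refer to \cite{LT2,MN91} for Banach lattices, to \cite{DU77} for vector measures, and to \cite{KPS,DPS} for symmetric spaces. We write $B_X$ and $S_X$ for the unit ball and sphere of $X$. Subspaces are closed, and copies are isomorphic copies.

\subsection{The Daugavet property}

\begin{lemma}[\cite{KSSW00,Shv00}, {\cite[Chapter 3]{KMZW25}}]\label{char}
The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $Y$ has the Daugavet property.
\item For all $x,y\in S_Y$ and $\eps>0$, the point $y$ lies in the closed convex hull of $\{z\in(1+\eps)B_Y:\|x+z\|>2-\eps\}$.
\item For all $x\in S_Y$ and $\eps>0$, every non-empty relatively weakly open subset of $B_Y$ contains a point $z$ with $\|x+z\|>2-\eps$.
\end{enumerate}
\end{lemma}

By (ii), the property passes to the underlying real space. A closing-off argument based on (ii) also shows that every Daugavet space has a separable Daugavet subspace.

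For $A\subseteq Y$ and $D\subseteq Y^*$, a \emph{rectangle} in $A\times D$ is a non-empty set $W\times U$, where $W$ is relatively weakly open in $A$ and $U$ is relatively weak$^*$ open in $D$.

\begin{lemma}\label{rect}
If $Y$ is a real Daugavet space, then $g(y)$ has supremum $1$ and infimum $-1$ on every rectangle $W\times U$ in $B_Y\times B_{Y^*}$.
\end{lemma}

\begin{proof}
By Bourgain's lemma \cite[Lemma II.1]{GGMS}, $U$ contains a convex combination $\sum_{j=1}^n\lambda_jU_j$ of weak$^*$ slices $U_j=\{g\in B_{Y^*}:g(x_j)>1-\alpha\}$ with $x_j\in S_Y$. Let $0<\eps<\alpha$, $W_0=W$, and
\[
W_j=\{y\in W_{j-1}:\|x_j+y\|>2-\eps\}.
\]
These sets are relatively weakly open, and they are non-empty by Lemma~\ref{char}(iii). Take $y\in W_n$ and $g_j\in S_{Y^*}$ with $g_j(x_j+y)>2-\eps$. Then $g=\sum\lambda_jg_j\in U$ and $g(y)>1-\eps$. For the infimum, replace $W$ by $-W$.
\end{proof}

\begin{lemma}[{\cite[Theorem 3.13]{KSW01}}]\label{narrow}
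Let $J$ be a weakly compact operator on a real Daugavet space $Y$, with values in any Banach space. For all $x,y\in S_Y$ and $\eps>0$ there is $z\in S_Y$ with $\|x+z\|>2-\eps$ and $\|J(z-y)\|<\eps$.
\end{lemma}

\subsection{Banach lattices}

For a positive functional $h$ on a real Banach lattice $X$, the seminorm $h(|x|)$ gives, after quotient and completion, a space $L_1(\nu)$. Let $J_h\colon X\to L_1(\nu)$ be the canonical map. Every separable subspace of $L_1(\nu)$ is mapped isometrically into $L_1$ by some contraction $L_1(\nu)\to L_1$; take a conditional expectation followed by an embedding. We use three classical theorems.

\begin{enumerate}[\rm(A)]
\item (Rosenthal \cite{R72}) If $L$ is compact metric and an operator $C(L)\to X$ has an adjoint with non-separable range, then $X$ contains $C[0,1]$. In particular, if $X_1\oplus X_2$ contains $C[0,1]$, so does one summand.
\item (Pe\l czy\'nski \cite{P68}) A separable space containing $C[0,1]$ contains a complemented copy of it.
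\item (Kalton \cite[Theorem 3.1]{K79}) A real Banach lattice which contains $L_1$ but not $c_0$ has a sublattice which is lattice isomorphic to $L_1$.
\end{enumerate}

An order continuous Banach function space is separable. Any other Banach function space contains $\ell_\infty$ \cite[Section 1.a]{LT2} and has cardinality $\mathfrak c$.

\subsection{Symmetric operator spaces}

Let $\mu(x)$ be the singular value function of a $\tau$-measurable operator $x$, and let $e^{|x|}$ be the spectral measure of $|x|$. The space $E(\cM,\tau)$ consists of all $x$ with $\mu(x)\in E$, and $\|x\|_E=\|\mu(x)\|_E$. The fundamental function $\phi_E(t)=\|\chi_{(0,t)}\|_E$ has $\phi_E(t)/t$ non-increasing, and
\begin{equation}\label{fund}
\mu(t;x)\le\frac{\|x\|_E}{\phi_E(t)},\qquad
\int_0^t\mu(s;x)\,ds\le\frac{t}{\phi_E(t)}\,\|x\|_E .
\end{equation}
Suppose that $E$ is order continuous and $x\in E(\cM,\tau)$. Then $\|xq\|_E\to0$ as the trace of the projection $q$ tends to $0$, and $\|x(\one-e)\|_E$ is arbitrarily small for suitable $\tau$-finite projections $e$. If moreover $\cM_*$ is separable, so is $E(\cM,\tau)$. See \cite[Chapters 4 and 5]{DPS}.

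\section{Daugavet subspaces of Banach lattices}\label{s3}

This section proves the following form of the implication (ii)$\Rightarrow$(iii) of Theorem~\ref{main}.

\begin{theorem}\label{dich}
Let $X$ be a Banach lattice containing no copy of $C[0,1]$, and let $Y$ be a subspace of $X$ which is isomorphic to a Daugavet space. Then there are operators $T\colon L_1\to Y$ and $S\colon X\to L_1$ such that $ST$ is not representable.
\end{theorem}

We look for a rectangle on which $g(y)$ is almost constant, which Lemma~\ref{rect} forbids. The absence of $C[0,1]$ controls the variable $g$.

\begin{lemma}\label{cont}
Let $X$ be a real Banach lattice containing no copy of $C[0,1]$. Let $Y\subseteq X$ be separable and let $K\subseteq X^*$ be weak$^*$ compact. There is a weak$^*$ dense set $G\subseteq K$ such that, for all $f_0\in G$ and $y\in Y$,
\[
|f-f_0|(|y|)\to0\quad\text{as } f\to f_0 \text{ weak$^*$ in } K .
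\]
\end{lemma}

\begin{proof}
Fix $u\ge0$ and $\eps>0$, and put $q(f)=|f|(u)=\sup_{|x|\le u}f(x)$. We claim that every non-empty open $O\subseteq K$ has a non-empty open subset of $q$-diameter at most $\eps$.

Suppose not. Starting from $O_\emptyset=O$, we can choose non-empty open sets $O_s$ and vectors $x_s\in[-u,u]$, indexed by finite binary words, such that $\overline{O_{s0}}\cup\overline{O_{s1}}\subseteq O_s$ and
\[
(f-g)(x_s)>\eps\qquad(f\in O_{s0},\ g\in O_{s1}).
\]
By compactness, the branches give uncountably many functionals, any two of which differ by more than $\eps$ at some $x_s$. Give the ideal generated by $u$ its order unit norm. Its closed sublattice generated by $u$ and the $x_s$ is a space $C(L)$ with $L$ metrizable. The inclusion $C(L)\to X$ has an adjoint with non-separable range, contrary to (A). This proves the claim.

So the union of the open sets of $q$-diameter at most $\eps$ is open and dense in $K$. Let $G$ be the intersection of these unions for $\eps=1/n$ and $u=|y_k|$, where $(y_k)$ is dense in $Y$. It is dense by Baire's theorem. The conclusion holds for each $y_k$, and hence for all $y\in Y$ since $K$ is bounded.
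\end{proof}

In the next lemma, $B_Y$ and $B_{Y^*}$ refer to an arbitrary equivalent norm on $Y$.

\begin{lemma}\label{key}
Let $X$ be as in Lemma~\ref{cont}, let $Y\ne\{0\}$ be a separable subspace, and put $\delta=1/10$. There are $h\in X^*_+$ and $m\ge1$ such that the relatively weakly open set
\[
W=\{y\in B_Y:h(|y|)>m-\delta\}
\]
is non-empty and has the following property. For each $y_0\in W$ there is a non-empty relatively weak$^*$ open set $U\subseteq B_{Y^*}$ such that
\[
\{g(y):g\in U,\ y\in B_Y,\ h(|y-y_0|)<\delta\}
\]
has diameter at most $1$.
\end{lemma}

\begin{proof}
Let $r\colon X^*\to Y^*$ be the restriction map. By the Hahn--Banach theorem and Zorn's lemma, there is a minimal weak$^*$ compact set $K\subseteq X^*$ with $r(K)=B_{Y^*}$. Put
\[
m=\sup\{|f|(|y|):f\in K,\ y\in B_Y\}\in[1,\infty).
\]
The quantity $|f|(|y|)$ is weak$^*$ lower semicontinuous in $f$ and weakly lower semicontinuous in $y$. Hence we can choose $f_0$ in the dense set $G$ of Lemma~\ref{cont} so that, with $h=|f_0|$, the set $W$ is non-empty. It is relatively weakly open.

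Fix $y_0\in W$. Choose an open neighbourhood $O$ of $f_0$ in $K$ on which $|f-f_0|(|y_0|)<\delta$. The open set $U=B_{Y^*}\setminus r(K\setminus O)$ is non-empty by minimality, and $U\subseteq r(O)$.

Let $f\in O$, and let $y\in B_Y$ satisfy $h(|y-y_0|)<\delta$. The truncation $f'=(f\wedge h)\vee(-h)$ satisfies
\[
|f'|\le h,\qquad |f|=|f'|+|f-f'|,\qquad |f'-f_0|\le|f-f_0| .
\]
Therefore
\[
|f'|(|y|)\ge h(|y_0|)-|f'-f_0|(|y_0|)-h(|y-y_0|)>m-3\delta .
\]
Since $|f|(|y|)\le m$, it follows that $|f-f'|(|y|)<3\delta$. Consequently,
\[
|f(y)-f_0(y_0)|\le|f-f'|(|y|)+h(|y-y_0|)+|f'-f_0|(|y_0|)<5\delta=\tfrac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dich}]
First let the scalars be real. Give $Y$ its Daugavet norm. We may assume that $Y$ is separable. Take $h$ and $W$ from Lemma~\ref{key} and put $J=J_h$.

For every non-empty relatively weakly open $W'\subseteq W$, the set $J(W')$ has diameter at least $\delta$. Otherwise, choosing $y_0\in W'$ gives a rectangle $W'\times U$ on which $g(y)$ varies by at most $1$, contrary to Lemma~\ref{rect}. By the separation theorem, each $y\in W$ thus lies in the closed convex hull of
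\[
\{y'\in W:\|J(y'-y)\|\ge\delta/3\}.
\]

We now apply the usual martingale construction (cf. \cite[Chapter V]{DU77}). By induction we obtain step functions $F_n\colon(0,1)\to W$, adapted to an increasing sequence of finite partitions with conditional expectations $\mathbb E_n$, such that everywhere
\[
\|\mathbb E_nF_{n+1}-F_n\|\le2^{-n},\qquad \|J(F_{n+1}-F_n)\|\ge\delta/3 .
\]
Then $M_n=\lim_k\mathbb E_nF_k$ is a bounded martingale with $\|M_n-F_n\|\le2^{1-n}$. It defines an operator $T\colon L_1\to Y$ by $Tv=\lim_n\int vM_n$. If $JT$ had a kernel $k$, then $JM_n=\mathbb E_nk$ would converge almost everywhere, which it does not. So $JT$ is not representable.

Let $S$ be $J$ followed by a contraction into $L_1$ which is isometric on the closure of $J(Y)$. The kernel of a representable operator takes almost all its values in the closure of the range. Hence $ST$ is not representable.

In the complex case, $X$ is real-isomorphic to the square of its real part, and this lattice contains no $C[0,1]$ by (A). The real case gives real-linear operators $T$ and $S$. Put $T'(v+iw)=Tv+iTw$ and $S'x=Sx-iS(ix)$. These maps are complex-linear and $\re S'T'v=STv$ for real $v$. So $S'T'$ is not representable.
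\end{proof}

Lemma~\ref{key} also yields a variant of Kalton's theorem in which $c_0$ is allowed to embed.

\begin{corollary}
A real Banach lattice which contains $L_1$ contains either $C[0,1]$ or a complemented copy of $L_1$.
\end{corollary}

\begin{proof}
Suppose that $X$ does not contain $C[0,1]$. Apply Lemma~\ref{key} to a copy $Y$ of $L_1$, equipped with the usual $L_1$-norm. Choose a simple function $y_0\in W$ of norm one, and the corresponding set $U\subseteq B_{L_\infty}$.

Assume that $J_h|_Y$ is not an isomorphism on any copy of $L_1$. Then for every measurable set $B$ there are mean-zero functions $r$ with $|r|=\chi_B$ and $\|J_hr\|$ arbitrarily small \cite{ES79,R84}. Replacing $\chi_B$ by $\chi_B+r$ halves its support and preserves its norm. Repeating this on the level sets of $y_0$, we get $y\in S_Y$ with $h(|y-y_0|)<\delta$ and with support of arbitrarily small measure. A fixed $g\in U$ can then be changed to $\pm\sgn y$ on that support without leaving $U$. This gives both values $\pm1$ and contradicts Lemma~\ref{key}.

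So $J_h$ is an isomorphism on some copy $Z$ of $L_1$. By \cite{ES79}, $J_h(Z)$ contains a copy of $L_1$ which is complemented in $L_1(\nu)$. Its preimage in $Z$ is complemented in $X$.
\end{proof}

\section{Equivalent norms with the Daugavet property}\label{s4}

For separable spaces we use the following criterion. It is of the same kind as the main result of \cite{Sel26}, and we claim no priority for it. Appendix~\ref{app} contains a proof of the form that we need.

\begin{proposition}\label{crit}
Let $X$ be separable, and let $A\subseteq X$ and $D\subseteq X^*$ be non-empty, bounded and absolutely convex. Suppose there is $c>0$ such that, on every rectangle in $A\times D$, the function $f(a)$ takes every scalar value of modulus at most $c$. Then $X$ has an equivalent Daugavet norm.
\end{proposition}

The first case of the next theorem is \cite[Corollary 8.4.12]{KMZW25}.

\begin{theorem}\label{sep}
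Let $X$ be a separable Banach space. If $X$ contains $C[0,1]$, or if a non-representable operator on $L_1$ factors through $X$, then $X$ has an equivalent Daugavet norm.
\end{theorem}

\begin{proof}
\textbf{Case 1: $X$ contains $C=C[0,1]$.} By (B), there are $T\colon C\to X$ and $S\colon X\to C$ with $ST=I$. Put $A=T(B_C)$ and $D=S^*(B_{C^*})$. It suffices to consider a rectangle $W\times U$ in $B_C\times B_{C^*}$, where $W$ is defined by finitely many measures. The set $U$ contains a measure $\sum c_j\delta_{s_j}$ with $\sum|c_j|=1$, whose points $s_j$ are distinct and are not atoms of those measures. Let $|\lambda|\le1$. By changing a function in $W$ on small neighbourhoods of the $s_j$, we obtain $y\in W$ with $y(s_j)=\lambda\,\overline{\sgn c_j}$. So the value $\lambda$ is taken, and Proposition~\ref{crit} applies.

\textbf{Case 2: $R=ST$ is not representable,} where $T\colon L_1\to X$ and $S\colon X\to L_1$. Let $I_n(t)$ be the dyadic interval of length $2^{-n}$ containing $t$, and put $u_n(t)=R(2^n\chi_{I_n(t)})$. As scalar functions on $(0,1)^2$, the $u_n$ form an $L_1$-bounded martingale. By Doob's and Fubini's theorems, there is a Bochner integrable $k\colon(0,1)\to L_1$ such that $u_n(t)\to k(t)$ in measure for almost every $t$.

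We have $Rv=\lim_n\int vu_n$. If the convergence to $k(t)$ held in norm for almost every $t$, then $k$ would represent $R$. Hence there are $c>0$ and a set $H$ of positive measure such that, for $t,t'\in H$,
\begin{equation}\label{spike}
\begin{gathered}
u_n(t)\to k(t)\text{ in measure},\qquad \limsup_n\|u_n(t)-k(t)\|_1>2c,\\
\|k(t)-k(t')\|_1<c/2 .
\end{gathered}
\end{equation}
The last condition is arranged by shrinking $H$, since $k$ is strongly measurable. Put
\[
V=\Big\{v\in B_{L_1}:v=v\chi_H,\ \int v=0\Big\},\qquad A=T(V),\qquad D=S^*(B_{L_\infty}).
\]

Let $W\times U$ be a rectangle containing $(Tv,S^*\varphi)$, where $v\in V$ and $\varphi\in B_{L_\infty}$. There are $g_1,\dots,g_l\in L_\infty$ and $\eta>0$ such that $Tv'\in W$ whenever $v'\in V$ and $|\int(v'-v)g_i|<\eta$ for all $i$. Up to a null set, partition $H$ into finitely many sets $B_j$ of positive measure on which every $g_i$ oscillates by less than $\eta/3$. Put $c_j=\int_{B_j}v$. List one of the sets two more times, with opposite coefficients, so that
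\[
\sum_jc_j=0,\qquad\sum_j|c_j|=1 .
\]
For any probability densities $v_j$ supported in $B_j$, the function $v'=\sum c_jv_j$ lies in $V$, and $Tv'\in W$.

Choose density points $t_j\in B_j$ of $B_j$, and let $v_{j,n}$ be the normalized indicator of $B_j\cap I_n(t_j)$. Then $\|Rv_{j,n}-u_n(t_j)\|_1\to0$. By \eqref{spike}, the functions $s_{j,n}=Rv_{j,n}-k(t_j)$ tend to $0$ in measure and satisfy $\limsup_n\|s_{j,n}\|_1>2c$. Recall that
\[
\|x+s_n\|_1-\|x\|_1-\|s_n\|_1\to0
\]
whenever $x\in L_1$ and $s_n\to0$ in measure. Given $0<\rho<c/4$, we can therefore choose the indices $n_j$ one after another so that $s=\sum c_js_{j,n_j}$ has norm greater than $2c$, and $|s|\le\rho$ outside a set $B$ of measure less than $\rho$. For $v'=\sum c_jv_{j,n_j}$ we get
\[
Rv'=s+\kappa,\qquad \kappa=\sum c_jk(t_j),\qquad\|\kappa\|_1\le c/2 .
\]

For $|z|\le1$, let $\varphi_z$ equal $z\,\overline{\sgn s}$ on $B$ and $\varphi$ elsewhere. If $\rho$ was chosen small enough, all the functionals $S^*\varphi_z$ lie in $U$. Moreover, $(S^*\varphi_z)(Tv')=\beta+z\omega$, where
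\[
|\beta|\le\rho+\int_{(0,1)\setminus B}|\kappa|,\qquad|\omega|\ge2c-\rho-\int_B|\kappa| .
\]
Thus $|\omega|-|\beta|\ge c$, and every value of modulus at most $c$ is taken. Proposition~\ref{crit} applies again.
\end{proof}

For non-separable spaces we write the norm down.

\begin{theorem}\label{linfty}
Every Banach space of density at most $\mathfrak c$ which contains $\ell_\infty$ has an equivalent Daugavet norm.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the space of mean-zero functions in $L_\infty$. The space $\ell_\infty$ is injective and is isomorphic to $\ell_\infty(\Lambda)$. So we may assume that $X=X_0\oplus\ell_\infty(\Lambda)$. Choose a $1$-norming family $(f_\alpha)_{\alpha<\mathfrak c}$ in $B_{X_0^*}$, and infinite sets $N_\alpha\subseteq\N$, $\alpha<\mathfrak c$, with finite pairwise intersections. Define
\[
\tn{(u,z)}=\max\Big\{\sup_n\|z_n\|_\infty,\ \sup_\alpha\,\limsup_{n\in N_\alpha}\|f_\alpha(u)+2z_n\|_\infty\Big\}.
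\]
Since each $z_n$ has mean zero, $\tn{(u,z)}\ge\|u\|$. Hence this is an equivalent norm.

Let $x=(u,z)$ and $y=(v,w)$ have norm one, and let $0<\eps<1$. There are two possibilities.
\begin{enumerate}[\rm(a)]
\item $\|z_n\|_\infty>1-\eps$ for some $n$. Put $N=\{n\}$, $H_n=\{|z_n|>1-\eps\}$ and $\zeta_n=\sgn z_n$.
\item For some $\alpha$ and some infinite $N\subseteq N_\alpha$, the sets $H_n=\{|f_\alpha(u)+2z_n|>1-\eps\}$, $n\in N$, have positive measure. Put
\[
\zeta_n=\tfrac12\big(\sgn(f_\alpha(u)+2z_n)-f_\alpha(v)\big).
\]
\end{enumerate}
In both cases $|\zeta_n|\le1$. For $n\in N$, choose disjoint sets $H_{n,j}\subseteq H_n$, $j\ge1$, with measures in $(0,\eps)$. Put $b^j_n=(\zeta_n-w_n)\chi_{H_{n,j}}$ for $n\in N$, and $b^j_n=0$ otherwise. Let $d^j_n=b^j_n-\int b^j_n$, so that $\|d_n^j-b^j_n\|_\infty<2\eps$. The sequence $(b^j)$ is bounded and disjoint in $\ell_\infty(L_\infty)$, and so is weakly null. Hence $y^j=(v,w+d^j)$ converges weakly to $y$.

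We have $\sup_n\|w_n+d^j_n\|_\infty\le1+2\eps$. In case (a) no upper limit in the norm of $y$ is changed. In case (b) only the one with index $\alpha$ is changed. It is at most $1+4\eps$, because $f_\alpha(v)+2\zeta_n$ has modulus one on $H_n$. Thus $\tn{y^j}\le1+4\eps$. Evaluating on the sets $H_{n,j}$ gives $\tn{x+y^j}>2-5\eps$ in case (a), and $\tn{x+y^j}\ge2-5\eps$ in case (b). Mazur's theorem and Lemma~\ref{char}(ii) complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) follows from Theorem~\ref{dich}. For separable $X$, Theorem~\ref{sep} gives (iii)$\Rightarrow$(i). A non-separable Banach function space contains $\ell_\infty$ and has cardinality $\mathfrak c$, so it satisfies (i) by Theorem~\ref{linfty}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{RNP}]
Necessity is Wojtaszczyk's theorem \cite{W92}. For sufficiency, function spaces which are not order continuous are covered by Theorem~\ref{linfty}. An order continuous function space with the Fatou property is separable and weakly sequentially complete. So we may assume that $X$ is a subspace of a separable weakly sequentially complete lattice $Z$.

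Represent $Z$ as a function space with the Fatou property on a separable probability space, with bounded inclusion $J\colon Z\to L_1(\nu)$ \cite[Theorems 1.b.14 and 1.c.4]{LT2}. Then $J(B_Z)$ is closed. Let $T\colon L_1\to X$ be a non-representable contraction. We use the semi-embedding argument of Bourgain and Rosenthal \cite{BR83}. If $JT$ had a kernel $k$, then $k(t)\in J(B_Z)$ almost everywhere. The map $J^{-1}$ is Borel on $J(B_Z)$ by the Lusin--Souslin theorem, so $J^{-1}\circ k$ would be a kernel for $T$. Hence $JT$ is not representable. Since $L_1(\nu)$ embeds into $L_1$, Theorem~\ref{sep} applies.
\end{proof}

\begin{remark}
Theorem~\ref{main} and Corollary~\ref{RNP} do not extend to all lattices (compare \cite{Ham26}). Suppose that the real lattice $L_1\oplus\ell_2(\omega_1)$ carried an equivalent Daugavet norm. Normalize the unit vectors of $\ell_2(\omega_1)$ to get vectors $y_\alpha$. Lemma~\ref{narrow}, applied to the projection onto $\ell_2(\omega_1)$, gives $d_\alpha$ with
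\[
\|y_\alpha+d_\alpha\|=1,\qquad\|d_\alpha\|>2-\eps,\qquad\dist(d_\alpha,L_1)<\eps .
\]
Infinitely many $d_\alpha$ lie within $2\eps$ of a single vector $d$. The corresponding $y_\alpha$ form a weakly null sequence, so $2-3\eps<\|d\|\le1+2\eps$. This fails for small $\eps$.
\end{remark}

\section{The Daugavet property up to isomorphism on symmetric operator spaces}\label{s5}

There is no lattice structure on $E(\cM,\tau)$, and we use right multiplication by symmetries in its place. In the next three statements, $(\cM,\tau)$ is any atomless semi-finite von Neumann algebra, $E$ is order continuous, and $L_1(0,\tau(\one))\not\subseteq E$. Then
\begin{equation}\label{notL1}
\lim_{t\to0}\frac{t}{\phi_E(t)}=0 .
\end{equation}
Indeed, otherwise $\phi_E(t)\le Ct$ for all $t$. This gives $\|f\|_E\le C\|f\|_1$ for integrable simple functions, and hence $L_1(0,\tau(\one))\subseteq E$.

\begin{lemma}\label{wc}
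For every $\tau$-finite projection $e$, the map $x\mapsto xe$ is weakly compact from $E(\cM,\tau)$ into $L_1(\cM,\tau)$.
\end{lemma}

\begin{proof}
Let $\|x\|_E\le1$ and $0<t<\tau(\one)$. Split $xe$ by the spectral projections of $|xe|$ at the level $1/\phi_E(t)$. By \eqref{fund},
\[
xe\in\frac1{\phi_E(t)}\,B_{\cM}\,e+\frac t{\phi_E(t)}\,B_{L_1(\cM,\tau)} .
\]
The set $B_\cM e$ is weakly compact in $L_1(\cM,\tau)$, because $a\mapsto ae$ is weak$^*$-to-weak continuous. By \eqref{notL1}, the image of the unit ball is uniformly approximated by weakly compact sets. Hence it is relatively weakly compact, by Grothendieck's lemma.
\end{proof}

\begin{lemma}\label{reflect}
For $x\in E(\cM,\tau)$ and $\eps>0$ there are a $\tau$-finite projection $e$ and $\delta>0$ such that
\[
\big|\,\|x+d\|_E-\|x-d\|_E\,\big|<\eps
\]
whenever $d\in E(\cM,\tau)$ and $\|de\|_1<\delta$.
\end{lemma}

\begin{proof}
Choose a $\tau$-finite $e$ with $\|x(\one-e)\|_E<\eps/6$. Choose $\eta>0$ such that $\|xq\|_E<\eps/6$ for all projections $q$ with $\tau(q)\le\eta$. Finally, choose $\lambda>0$ with $\lambda\|e\|_E<\eps/6$, and put $\delta=\lambda\eta$.

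If $\|de\|_1<\delta$, then $q=e^{|de|}(\lambda,\infty)$ satisfies $q\le e$ and $\tau(q)\le\eta$. For $p=e-q$ we have $\|dp\|_\infty\le\lambda$. Hence $\|dp\|_E<\eps/6$ and $\|x(\one-p)\|_E<\eps/3$. The assertion follows because $2p-\one$ is unitary and
\[
(x+d)(2p-\one)=x-d-2x(\one-p)+2dp .\qedhere
\]
\end{proof}

\begin{proposition}\label{ncneg}
No real-linear subspace of $E(\cM,\tau)$ is isomorphic to a Daugavet space.
\end{proposition}

\begin{proof}
Suppose that a real-linear subspace $Y$ has an equivalent Daugavet norm $\tn\cdot$. We choose unit vectors $y_1,y_2,\dots$ for this norm, and write
\[
d_j=y_{j+1}-y_j,\qquad s_k=\sum_{j=1}^k(-1)^jd_j,\qquad\sigma_k=\sum_{j=1}^k(-1)^jy_j ,
\]
with $s_0=0$. The vector $y_1$ is arbitrary. Once $y_1,\dots,y_j$ are chosen, $s_0,\dots,s_{j-1}$ are known. For $k<j$, let $e_k$ and $\delta_k$ be the projection and number given by Lemma~\ref{reflect} for $x=s_k$ and $\eps=2^{-k}$. The projection $e=e_0\vee\dots\vee e_{j-1}$ is $\tau$-finite. Apply Lemmas \ref{narrow} and \ref{wc} with $x=(-1)^{j+1}\sigma_j/\tn{\sigma_j}$ and $y=y_j$. We obtain $y_{j+1}$ such that
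\[
\|d_je\|_1<2^{-j}\min_{k<j}\delta_k,\qquad\tn{\sigma_{j+1}}\ge\tn{\sigma_j}+\tfrac12 .
\]

Fix $n$. For $0\le k\le n$, put $t_k=d_{k+1}+\dots+d_n$ and $N_k=\|s_k+(-1)^kt_k\|_E$. For $k<n$ we have $\|t_ke_k\|_1<\delta_k$ and $N_{k+1}=\|s_k-(-1)^kt_k\|_E$. Thus $|N_{k+1}-N_k|<2^{-k}$, and
\[
\|s_n\|_E=N_n\le N_0+2=\|y_{n+1}-y_1\|_E+2 .
\]
So the sequence $(s_n)$ is bounded. On the other hand, $s_n=-\sigma_n-\sigma_{n+1}-y_1$, which gives $\tn{s_n}\ge2\tn{\sigma_n}-2\ge n-2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainnc}]
Each of (i) and (iii) implies (ii). Proposition~\ref{ncneg} gives (ii)$\Rightarrow$(iv) for arbitrary $\cM$. Assume (iv). Since $\cM$ is atomless, there is a trace-preserving normal $*$-embedding $\pi\colon L_\infty(0,\tau(\one))\to\cM$. It induces an isometric embedding of $E$ into $E(\cM,\tau)$ which sends real functions to self-adjoint operators.

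If $E$ is not order continuous, then $\cE$ contains $\ell_\infty$, and hence $L_1$. Since $\cM_*$ is separable, $\cE$ has cardinality $\mathfrak c$. Theorem~\ref{linfty} gives (i).

Otherwise $\cE$ is separable and $L_1(0,\tau(\one))\subseteq E$. Put $a=\min\{1,\tau(\one)\}$ and $e=\pi(\chi_{(0,a)})$. Then $\pi$ induces a bounded operator $T\colon L_1(0,a)\to\cE$. Let $S\colon\cE\to L_1(0,a)$ be the map $x\mapsto exe$, followed by the conditional expectation onto $\pi(L_\infty(0,a))$. Then $ST$ is the identity of $L_1(0,a)$, which is not representable. This gives (iii), and Theorem~\ref{sep} gives (i).

Finally, (i) implies the failure of the Radon--Nikod\'ym property. Suppose that $E$ has the Fatou property and (iv) fails. By \eqref{notL1}, $\phi_{E^\times}(0+)=0$. As in \cite[Section 4]{HNSX}, $E(\cM,\tau)$ is then the dual of the order continuous part of $E^\times(\cM,\tau)$. Being a separable dual, it has the Radon--Nikod\'ym property, and so does $\cE$.
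\end{proof}

\section{A Daugavet function space containing no copy of \texorpdfstring{$L_1$}{L1}}\label{s6}

Let $\gamma$ and $\sigma$ be the product measures on $\R^\N$ with factors $N(0,1)$ and $N(0,\frac12)$, so that $\sigma*\sigma=\gamma$. Write $\gamma_n$ and $\sigma_n$ for their analogues on $\R^n$. Consider the measures $\nu*\sigma$, where $\nu$ is a Borel probability measure on $\R^\N$, and keep those which are absolutely continuous with respect to $\gamma$. Let $\cW$ be the set of their densities. It contains $1$ and is closed under countable convex combinations. Define
\begin{equation}\label{norm}
\|x\|=\inf_{w\in\cW}\Big(\int\frac{|x|^2}{w}\,d\gamma\Big)^{1/2},\qquad X=\{x\in L_0(\gamma):\|x\|<\infty\},
\end{equation}
with the convention $0/0=0$. We show that $X$ has the properties listed in Theorem~\ref{example}.

\begin{lemma}\label{basic}
$X$ is a Banach function space with $\|x\|_1\le\|x\|\le\|x\|_2$. It is $2$-concave with constant one and contains no copy of $c_0$. The bounded functions of finitely many coordinates are dense in $X$.
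\end{lemma}

\begin{proof}
The two inequalities follow from the Cauchy--Schwarz inequality and from $1\in\cW$. Suppose that $\int|x_k|^2/w_k\le a_k^2$, where $a_k>0$ and $a=\sum a_k<\infty$. Put $w=a^{-1}\sum a_kw_k\in\cW$. The Cauchy--Schwarz inequality gives
\[
\int\frac{(\sum|x_k|)^2}{w}\,d\gamma\le a\sum_k\frac1{a_k}\int\frac{|x_k|^2}{w_k}\,d\gamma\le a^2 .
\]
This proves the triangle inequality and completeness. The inequality
\[
\sum\|x_k\|^2\le\Big\|\Big(\sum|x_k|^2\Big)^{1/2}\Big\|^2
\]
is immediate from \eqref{norm}. Hence $X$ has cotype $2$ and does not contain $c_0$. The truncations of $x\in X$ converge to $x$ by dominated convergence, and bounded functions can be approximated in $L_2(\gamma)$.
\end{proof}

For $a\in\R^m$, the density of $\delta_a*\sigma_m$ with respect to $\gamma_m$ is
\[
h_a(s)=2^{m/2}\exp\big(-|s-a|^2+|s|^2/2\big).
\]
We have $\int h_a\,d\sigma_m(a)=1$, and a Gaussian integration gives
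\begin{equation}\label{hell}
\int\min\{1,h_a\}\,d\gamma_m\le\int\sqrt{h_a}\,d\gamma_m=(8/9)^{m/4}e^{-|a|^2/6}\le(8/9)^{m/4}.
\end{equation}

\begin{proposition}
$X$ has the Daugavet property.
\end{proposition}

\begin{proof}
Let $x,y\in S_X$ be bounded functions of the first $n$ coordinates. Write points as $(t,s)\in\R^n\times\R^\N$, and regard $h_a$ as a function of the first $m$ coordinates of $s$. For a measurable set $B$ in the variable $s$, put $z_B(t)=\int_Bz(t,s)\,d\gamma(s)$.

Let $w\in\cW$ and suppose that $\alpha=\int w_B\,d\gamma_n>0$. We claim that $w_B/\alpha$ and $(w_B/\alpha)h_a$ belong to $\cW$. Indeed, $w\gamma$ is the law of $(Z'+G',Z''+G'')$, where $(G',G'')$ has law $\sigma$ and is independent of $(Z',Z'')$. The vector $G'$ is independent of $(Z',Z'',G'')$. So, conditionally on $Z''+G''\in B$, the law of $Z'+G'$ has the form $\nu'*\sigma_n$. Its density is $w_B/\alpha$. The claim follows by using the measures $\nu'\otimes\sigma$ and $\nu'\otimes\delta_a\otimes\sigma$ in the definition of $\cW$.

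The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\frac{|z_B(t)|^2}{w_B(t)}\le\int_B\frac{|z(t,s)|^2}{w(t,s)}\,d\gamma(s).
\end{equation}
Take first $B=\R^\N$ and $z=y$. Then
\[
\|yh_a\|^2\le\int\frac{|y|^2h_a^2}{w_Bh_a}\,d\gamma=\int\frac{|y|^2}{w_B}\,d\gamma_n\le\int\frac{|y|^2}{w}\,d\gamma ,
\]
so $\|yh_a\|\le1$. Next let $B$ be arbitrary, with complement $B'$. By \eqref{CS} and the claim,
\[
\int\frac{|z|^2}w\,d\gamma\ge\frac{\|z_B\|^2}{\alpha}+\frac{\|z_{B'}\|^2}{1-\alpha}\ge\big(\|z_B\|+\|z_{B'}\|\big)^2 .
\]
This remains true for $\alpha\in\{0,1\}$, with our convention. Hence $\|z\|\ge\|z_B\|+\|z_{B'}\|$.

Apply this to $z=x+yh_a$ and $B=\{h_a>1\}$. With $\eta=\int\min\{1,h_a\}\,d\gamma_m$, we have
\[
\|z_B\|\ge\int_Bh_a\,d\gamma-\gamma(B)=1-\eta,\qquad
\|z_{B'}\|\ge\gamma(B')-\int_{B'}h_a\,d\gamma=1-\eta .
\]
By \eqref{hell}, $\|x+yh_a\|\ge2-2(8/9)^{m/4}$ for every $a\in\R^m$.

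The map $a\mapsto yh_a$ is continuous into $L_2(\gamma)$, hence into $X$, and it is bounded in $X$. So $y=\int yh_a\,d\sigma_m(a)$ as a Bochner integral in $X$, and $y$ lies in the closed convex hull of the functions $yh_a$. Since $m$ is arbitrary and the functions $x,y$ considered are dense in $S_X$, Lemma~\ref{char}(ii) applies.
\end{proof}

Let $(Q_\theta)$ be the Ornstein--Uhlenbeck semigroup on $\R^n$. The theorem of Eldan and Lee \cite{EL18}, in the form due to Lehec \cite{Leh16}, states that
\[
\gamma_n(Q_\theta f>r)\le\frac{C_\theta}{r\sqrt{\log r}}\qquad(r>1)
\]
for every probability density $f$ with respect to $\gamma_n$. The constant $C_\theta$ does not depend on $n$.

\begin{lemma}\label{small}
The function $\psi(\lambda)=\sup\{\gamma(B):\|\chi_B\|<\lambda\}$ satisfies $\psi(\lambda)/\lambda\to0$ as $\lambda\to0$.
\end{lemma}

\begin{proof}
Let $e^{-\theta}=1/\sqrt2$. If $\nu$ is absolutely continuous on $\R^n$, the density $\int h_a\,d\nu(a)$ of $\nu*\sigma_n$ has the form $Q_\theta f$. For arbitrary $\nu$, it is a pointwise limit of such functions. By martingale convergence, each $w\in\cW$ is the almost everywhere limit of the densities of its finite-dimensional marginals. Fatou's lemma therefore gives
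\[
\gamma(w>r)\le\frac{C_\theta}{r\sqrt{\log r}}\qquad(w\in\cW,\ r>1).
\]
If $\|\chi_B\|<\lambda$, choose $w\in\cW$ with $\int_Bw^{-1}d\gamma<\lambda^2$. For $r>1$,
\[
\gamma(B)\le\gamma(w>r)+r\int_B\frac{d\gamma}{w}\le\frac{C_\theta}{r\sqrt{\log r}}+r\lambda^2 .
\]
Taking $r=\eta/\lambda$ gives $\limsup_{\lambda\to0}\psi(\lambda)/\lambda\le\eta$ for every $\eta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
It remains to show that $X$ does not contain $L_1$. Let $X_r$ be its real part. Both the real and the complex space embed, over the reals, into the lattice $X_r\oplus X_r$, which does not contain $c_0$. By (C), it suffices to show that every lattice homomorphism $T\colon L_1\to X_r$ is zero.

Suppose that $T\ne0$. Then $\gamma(T1>c)>0$ for some $c>0$. Divide $(0,1)$ into intervals $I_1,\dots,I_N$ of equal length. The functions $T\chi_{I_j}$ are disjoint and have sum $T1$. So the sets $B_j=\{T\chi_{I_j}>c\}$ partition $\{T1>c\}$, and $\|\chi_{B_j}\|\le\|T\|/(cN)$. By Lemma~\ref{small},
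\[
0<\gamma(T1>c)\le N\,\psi\Big(\frac{2\|T\|}{cN}\Big)\longrightarrow0\qquad(N\to\infty),
\]
which is a contradiction.
\end{proof}

\appendix
\section{Proof of the renorming criterion}\label{app}

We prove Proposition~\ref{crit} in three steps.

\textbf{Step 1: enlarging the sets.} Let $M$ bound the norms in $A$ and $D$, and choose $L>0$ with $cL^2\ge2+2LM$. Put $A'=B_X+LA$ and $D'=B_{X^*}+LD$. We claim that
\begin{equation}\label{one}
\text{$f(a)$ comes arbitrarily close to $1$ on every rectangle in $A'\times D'$.}
\end{equation}
Let the rectangle contain $(b+La_0,\,g+Lf_0)$, where $b\in B_X$, $a_0\in A$, $g\in B_{X^*}$ and $f_0\in D$. For $(a,f)$ in a small enough rectangle about $(a_0,f_0)$, the pair $(b+La,\,g+Lf)$ stays in the given rectangle. Its value is as close as we wish to $\beta+L^2f(a)$, where $\beta=g(b)+Lg(a_0)+Lf_0(b)$. Since $|1-\beta|\le cL^2$, we can choose $f(a)=(1-\beta)/L^2$. This proves \eqref{one}.

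\textbf{Step 2: finite extensions.} Call a pair $(P,Q)$ of finite sets $P\subseteq A'$, $Q\subseteq D'$ \emph{admissible} if $|f(a)|<1$ for all $a\in P$ and $f\in Q$. Fix $0<\eps<1$.

\emph{Claim.} Let $(P,Q)$ be admissible, $x,a\in P$, $f\in Q$ and $\eta>0$. Then $(P,Q)$ extends to an admissible pair $(P',Q')$ such that $\dist(a,\conv Z)<\eta$, where
\[
Z=\{z\in P':\ \re g(z)>1-\eps\text{ and }|g(x)-f(x)|<\eta\text{ for some }g\in Q'\}.
\]

Let $R=\sup\{|g(z)|:z\in A',\,g\in D'\}\ge1$. For scalars $v$ with $|v|<1$, put
\[
s(v)=\frac{1-|v|}{2R},\qquad F(v)=v+s(v)(1-v).
\]
The map $F$ is continuous, has no fixed point, and moves each $v$ along the segment towards $1$. So its iterates converge to $1$. Hence the open sets
\[
O_0=\{|v|<1:\re v>1-\eps\},\qquad O_{k+1}=F^{-1}(O_k)
\]
cover $\{|v|<1\}$. We prove the claim by induction on $k$, where $f(a)\in O_k$. For $k=0$ no extension is needed.

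Let $v=f(a)\in O_{k+1}$ and $s=s(v)$. For small $\rho\in(0,\eta/2)$, consider
\begin{align*}
U&=\{g\in D':|g(b)-f(b)|<\rho\text{ for all }b\in P\},\\
W&=\{z\in A':|g(z)-g(a)|<\rho\text{ for all }g\in Q\}.
\end{align*}
By \eqref{one}, the points $z\in W$ such that $|g(z)-1|<\rho$ for some $g\in U$ are weakly dense in $W$. By Mazur's theorem, there are such points $z_1,\dots,z_m$, with functionals $g_1,\dots,g_m$, for which $\dist(a,\conv\{z_i\})<\rho$. Put $f_i=(1-s)f+sg_i\in U$. For all $i$ and $j$,
\[
|f_i(z_j)|\le|v|+\rho+sR=\tfrac12(1+|v|)+\rho,\qquad|f_i(z_i)-F(v)|<\rho .
\]
If $\rho$ is small enough, the pair $(P\cup\{z_i\},\,Q\cup\{f_i\})$ is admissible and $f_i(z_i)\in O_k$ for all $i$. Apply the induction hypothesis, with $\eta/2$, to $(z_1,f_1),\dots,(z_m,f_m)$ in turn. This proves the claim.

\textbf{Step 3: the norm.} Let $p$ be the Minkowski functional of $A'$. It is an equivalent norm and $p\le\|\cdot\|$. For an admissible pair $(P,Q)$, put
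\[
N_Q(z)=\max\Big\{p(z),\ \max_{f\in Q}|f(z)|\Big\}.
\]
Then $N_Q\le1$ on $P$. Choose pairs $(x_n,y_n)$ of non-zero vectors such that every tail of the sequence is dense in $X\times X$. Let $\eps_n=2^{-n}$. Starting from empty sets, we build an increasing sequence of admissible pairs.

At stage $n$, with current pair $(P,Q)$, let $x_n'$ and $y_n'$ be the positive multiples of $x_n$ and $y_n$ with $N_Q$-norm $1-\eps_n$. They lie in $A'$ and may be added to $P$. There is $g\in D'$ with $|g|\le N_Q$ and $g(x_n')=1-\eps_n$. Indeed, we can take either a unimodular multiple of a member of $Q$, or a functional dominated by $p$. Add $f=(1-\eps_n)g$ to $Q$; the pair remains admissible. Then apply the claim with $x=x_n'$, $a=y_n'$ and $\eta=\eps=\eps_n$. Call the resulting pair $(P_n,Q_n)$ and the resulting set $Z_n$.

Define $\tn z=\sup_nN_{Q_n}(z)$. This is an equivalent norm, since $D'$ is bounded. Every $P_n$ lies in its unit ball, and every $Q_n$ lies in the dual unit ball. In particular, $\tn{x_n'}$ and $\tn{y_n'}$ belong to $[1-\eps_n,1]$. Moreover, $\dist(y_n',\conv Z_n)<\eps_n$, and for $z\in Z_n$,
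\[
\tn{x_n'+z}>(1-\eps_n)^2-\eps_n+(1-\eps_n)\ge2-4\eps_n .
\]
Every pair of unit vectors for $\tn\cdot$ is the limit of a subsequence of $(x_n',y_n')$. So the condition of Lemma~\ref{char}(ii) holds. \qed

\end{document}
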